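# Intrinsic Charm and Triple-Charm $B$ Decays: a Bound and a Calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intrinsic charm (IC) with probability $P\sim1\%$ has been proposed to give $\bar B\to J/\psi D\pi$ at a few $\times10^{-4}$. We prove that, for a massless pion, the proposed mechanism gives at most $9.1\times10^{-5}P$, whatever the wave function. We then compute the rates at leading order in an expansion about $m_b=3m_c$, where IC is included and brings no free parameter. We find $6\times10^{-10}$ for $J/\psi D^+\pi^-$ and $9\times10^{-11}$ for $J/\psi D^0\pi^-$. The latter is five orders of magnitude below the experimental limit.

---

The $B$ meson is only just heavy enough to decay into three charm quarks, so such decays seem a natural place to look for charm already present in its wave function [1]. Chang and Hou [2] proposed that they explain the excess of slow $J/\psi$ mesons seen in $B$ decay [3]. They let the $b$ quark of a $|b\bar cc\bar q\rangle$ Fock component decay while the pair stands by, and estimated $\bar B\to J/\psi D\pi$ at a few $\times10^{-4}$ for $P\sim1\%$. In this Letter we replace that estimate by a bound and by a QCD calculation.

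The bound shows that this spectator mechanism *cannot reach the proposed rate even for $P=1$*. The calculation uses the fact that all three charm quarks are slow, so that their production is a local process. We find that $W$ exchange with soft pion emission dominates, and that the spectator topology gives only about $10^{-12}$.

No triple-charm $B$ decay has been seen. At 90% confidence level, Belle [4] and LHCb [5] give, respectively,
$$
\mathcal B(B^-\to J/\psi D^0\pi^-)<2.5\times10^{-5},\qquad
\mathcal B(\bar B^0\to J/\psi D^0)<9.6\times10^{-7}. \tag{1}
$$
These limits speak against the proposed explanation of the excess. They do not tell us what rate IC should give, and values of $P$ up to 4% have been argued for [6].

The two-body modes have been computed with valence distribution amplitudes. Eilam, Ladisa and Yang [7] find about $10^{-7}$, and remark that modes with pions should be smaller. A $k_T$ factorization study [8] finds $3.5\times10^{-6}$ for $J/\psi D^0$, which now exceeds Eq. (1). Neither work computes the three-body modes, and both regard IC as a separate mechanism. For semileptonic modes it has been argued that IC escapes the short-distance suppression altogether [9].

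The weak Hamiltonian is
$$
\mathcal H=2\sqrt2\,G_FV\left[C_1(\bar c_L\gamma^\mu b_L)(\bar d_L\gamma_\mu u_L)+C_2(\bar c_L\gamma^\mu u_L)(\bar d_L\gamma_\mu b_L)\right]. \tag{2}
$$
We use $V=|V_{cb}V_{ud}|=0.040$, $C_1=1.12$, $C_2=-0.27$ and $f\equiv f_\pi=130$ MeV. The $B^-$ and $\bar B^0$ lifetimes are 1.638 and 1.517 ps.

We begin with the bound. The mechanism of Ref. [2] forms the pion by factorization, so that
$$
\mathcal M=\frac{G_F}{\sqrt2}Va_1f\,q_\mu\langle X|J^\mu|\bar B\rangle,\qquad J^\mu=\bar c\gamma^\mu(1-\gamma_5)b,
$$
with $a_1=C_1+C_2/3$. Here $X$ is any state containing a $J/\psi$ and a charmed meson. Hence
$$
z\equiv1-M_X^2/M_B^2\le z_0=0.1167 .
$$

Set $m_\pi=0$, and choose light-front axes such that the pion has $q^+=\mathbf q_\perp=0$. Then $q\cdot J=q^-J^+/2$, with $q^-=zM_B^2/p_B^+$. Only the good component $J^+$ enters, and it transfers no plus or transverse momentum. As in Adler's sum rule [10], it acts on the $b$ quark as a flavor charge:
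$$
\langle X|J^+|\bar B\rangle=4p_B^+\,(X|Q|\bar B),\qquad Q=\sum_nc_n^\dagger b_n .
$$
The label $n$ runs over momenta and colors of left-handed quarks, and round brackets denote internal states of unit norm. Thus $\langle q\cdot J\rangle=2zM_B^2(X|Q|\bar B)$. With $|\mathbf q|=zM_B/2$, the width is
$$
\Gamma=\frac{G_F^2V^2a_1^2f^2M_B^3}{8\pi}\sum_Xz^3\,|(X|Q|\bar B)|^2. \tag{3}
$$

The IC rate is obtained by replacing $|\bar B)$ with its component $|\mathrm{ic})$. This contains one $c\bar c$ pair and any number of gluons and light quarks, and has squared norm $P$. Reflection in a plane through the light-front axis reverses all helicities and maps a spinless state to itself. The part of $|\mathrm{ic})$ with a left-handed $b$ therefore has squared norm $P/2$.

Call the wave function of this part $\Psi(n,n',\dots)$, where $n$ labels the $b$ and $n'$ the $c$. The state $Q|\mathrm{ic})$ has two identical quarks, and its wave function is
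$$
[\Psi(n,n',\dots)-\Psi(n',n,\dots)]/\sqrt2 .
$$
By the triangle inequality, its squared norm is at most $2\|\Psi\|^2=P$. The states $X$ are orthonormal, so Bessel's inequality gives $\sum_X|(X|Q|\mathrm{ic})|^2\le P$. Equation (3) then yields
$$
\mathcal B_{\rm ic}(\bar B\to J/\psi D\pi)\le\tau_B\,\frac{G_F^2V^2a_1^2f^2M_B^3}{8\pi}\,z_0^3\,P\le9.1\times10^{-5}\,P. \tag{4}
$$

*This holds for every IC wave function and for arbitrary interactions within $X$.* Restoring $m_\pi$ lowers $|\mathbf q|$ at fixed $M_X$, and with it the phase space and barrier factors. It also moves the form factors from $q^2=0$ to $0.02\ \mathrm{GeV}^2$, a shift that we neglect.

For $P=1\%$, Eq. (4) is more than 400 times below the $4\times10^{-4}$ sought in Ref. [2]. That estimate gave the decaying quark an energy release of 0.9 to 2.1 GeV, whereas only $E_0=M_B-M_\psi-M_D\simeq0.315$ GeV is available. It also follows that the Belle limit in Eq. (1) cannot constrain any $P$ below 27% through this mechanism.

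What, then, is the actual rate? Write $m=m_c$. For $m_b\simeq3m$ all heavy quarks are slow and all light quarks are soft. We can therefore integrate out the scale $2m$ and pass to nonrelativistic QCD [11], assuming as usual that matching at virtuality $4m^2$ is perturbative. A similar local expansion was used for $\bar B\to D^{(*)0}e^+e^-$ in Ref. [12].

In the effective theory the strong interaction cannot create a $c\bar c$ pair, so the $B$ state contains no charm quanta. The lightest $b\bar cc\bar q$ threshold, $B_cD$, is 2.9 GeV above $M_B$. Such fluctuations are absorbed into Wilson coefficients, as in the treatment of IC in Refs. [13].

An operator for the decay must then contain the $b$ field and three charm fields. It must also contain $\bar d_L$ and $u_L$, because Eq. (2) is a left-handed isovector. Its dimension is at least nine. Since a gluon must create the pair, its coefficient is of order $G_F\alpha_s/m^3$.

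This counting includes the multiply connected diagrams that define IC. An additional hard gluon corrects the coefficient at order $\alpha_s$, and raises the dimension if it ends on a further light quark. An additional soft gluon either gives a covariant derivative divided by $m$, or belongs to the low-energy matrix element. *There is no separate amplitude proportional to $\sqrt P$ to be added.* This does not require $P$ to be small. The IC amplitude bounded above is one part of the full amplitude, and it interferes with the other parts.

We now do the tree-level matching, in the rest frame of the gluon, whose momentum is $\ell=(2m,\mathbf 0)$. The pair that it creates is a color octet. The charmonium must therefore be made from its $\bar c$ and the $c$ of the weak vertex. Let the $D$ have velocity $\mathbf w$. The charmonium then has velocity $-\mathbf w$, and the $b$ has $-\mathbf w/3$. We work to first order in $w$.

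Up to an overall sign, the pair generates the field
$$
A^0=0,\qquad \mathbf A=\frac{g_s}{4m^2}\,T^a\,\psi^\dagger\boldsymbol\sigma T^a\chi ,
$$
where $\psi^\dagger$ and $\chi$ create the $c$ and $\bar c$. Emission from an incoming or outgoing quark of momentum $p$ changes its field by
$$
\delta q=-g_s\frac{2p\cdot A-\not\ell\not\!A}{\ell^2-2p\cdot\ell}\,q,\qquad
\delta\bar q=-g_s\,\bar q\,\frac{2p\cdot A+\not\!A\not\ell}{\ell^2+2p\cdot\ell}.
$$
The denominators are $-8m^2$ for $b$, $8m^2$ for $c$, and $4m^2$ for $u$ and $d$. On left-handed spinors $\not\ell\not\!A=2m\,\boldsymbol\sigma\cdot\mathbf A$. With $\mathbf Y=g_s\mathbf A/4m$, we obtain
$$
\begin{aligned}
\delta b_L&=-\mathbf Y\cdot(\boldsymbol\sigma-\mathbf w)\,b_L, &\qquad \delta u_L&=2\,\mathbf Y\cdot\boldsymbol\sigma\,u_L,\\
\delta c_L^\dagger&=-c_L^\dagger\,\mathbf Y\cdot(\boldsymbol\sigma+\mathbf w), & \delta d_L^\dagger&=-2\,d_L^\dagger\,\mathbf Y\cdot\boldsymbol\sigma .
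\end{aligned}\tag{5}
$$
The six-quark operator is the first variation of Eq. (2) under Eq. (5).

A compact S-wave charmonium factors out of the matrix element of this operator [14]. The third charm quark does not spoil this at first order. The $c\bar c$ pair starts at a point and ends in an S wave, so both states are even in its separation $\mathbf r$. A color singlet couples to any outside charge through $A^0(\mathbf r/2)-A^0(-\mathbf r/2)$, which is odd. Corrections thus need two such vertices, or a magnetic vertex suppressed by $1/m$.

We normalize heavy mesons to unity and define $F_H=f_H\sqrt{M_H}$. Let $\Sigma_H=1$ for a pseudoscalar. For a vector, $\Sigma_H=\boldsymbol\sigma\cdot\boldsymbol\epsilon$ for the $J/\psi$ and $\boldsymbol\sigma\cdot\mathbf e$ for a $D^*$ or $B^*$. The charmonium wave function at the origin is $F_\psi/\sqrt{12}$, so projection on color and spin gives $\chi c^\dagger\to F_\psi\Sigma_\psi/(6\sqrt2)$.

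What remains is a heavy-light four-quark operator. At $w=0$ its light bilinear is a rotational scalar or vector, in one of two color channels. There are thus four reduced matrix elements between ground-state mesons. By isospin and heavy quark symmetry, they are the four bag parameters of the $B^-$–$\bar B^0$ lifetime difference. Sum rules put each within about 0.02 of its vacuum saturation value at a scale of 1.5 GeV [15]. We use vacuum saturation, and adopt it also at order $w$.

A left-handed spinor of velocity $\mathbf v$ carries the boost $L(\mathbf v)=1-\boldsymbol\sigma\cdot\mathbf v/2$. The bilinears $u_Lc_L^\dagger$ and $b_Ld_L^\dagger$ are then replaced, respectively, by
$$
N^i=L(\mathbf w)\,\Sigma_D\,\sigma^i\,\Sigma_\psi\,L(-\mathbf w),\qquad
R=L(-\mathbf w/3)\,\Sigma_B\,L(-\mathbf w/3),
$$
where $i$ is the gluon index. The two currents contract to $(F_BF_D/8)\langle N,R\rangle$, with
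$$
\langle n_0+\mathbf n\cdot\boldsymbol\sigma,\ r_0+\mathbf r\cdot\boldsymbol\sigma\rangle\equiv n_0r_0-\mathbf n\cdot\mathbf r .
$$
The color factor is $\frac49C_1$ for emission from $b$ or $d$, and $\frac49(C_1+3C_2)$ for emission from $c$ or $u$. Collecting factors, the amplitude is
$$
T=T_0\left[(C_1+3C_2)\,U-C_1U'\right],\qquad T_0=\frac{\pi\alpha_sG_FV\,F_\psi F_BF_D}{216\,m^3}, \tag{6}
$$
where
$$
U=\langle2\sigma^iN^i-N^i(\sigma^i+w^i),\,R\rangle,\qquad U'=\langle N^i,\,(\sigma^i-w^i)R+2R\sigma^i\rangle .
$$

The S-wave amplitudes follow at $w=0$ from $\sigma^i\sigma^i=3$ and $\sigma^i\sigma^j\sigma^i=-\sigma^j$. For $J/\psi D$, which is a P wave, take $\mathbf w$ and $\boldsymbol\epsilon$ along the third axis. Then $R=1+w\sigma^3/3$, $N^3=1$, and $N^j=\sigma^j(\sigma^3+w)$ for $j=1,2$. The first argument of $U$ is $7\sigma^3+w$. The second argument of $U'$ is $3\sigma^3$ for $i=3$, and $\sigma^j(3-w\sigma^3/3)$ for $i=j$. We find
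$$
\begin{array}{lccl}
 & U & U' & \quad T/T_0\\
\bar B^0\to\eta_cD^0 & 3 & -9 & \quad 3a_S\\
\bar B^0\to J/\psi D^{*0} & -\mathbf e\cdot\boldsymbol\epsilon & 3\,\mathbf e\cdot\boldsymbol\epsilon & \quad -a_S\,\mathbf e\cdot\boldsymbol\epsilon\\
\bar B^{*0}\to J/\psi D^0 & -7\,\mathbf e\cdot\boldsymbol\epsilon & \mathbf e\cdot\boldsymbol\epsilon & \quad -a_*\,\mathbf e\cdot\boldsymbol\epsilon\\
\bar B^0\to J/\psi D^0 & -\frac43\,\mathbf w\cdot\boldsymbol\epsilon & -\frac{20}3\,\mathbf w\cdot\boldsymbol\epsilon & \quad a_P\,\mathbf w\cdot\boldsymbol\epsilon
\end{array}\tag{7}
$$
with
$$
a_S=4C_1+3C_2,\qquad a_*=8C_1+21C_2,\qquad a_P=\tfrac{16}3C_1-4C_2 .
$$

The two-body width is $(\mu k/\pi)\sum|T|^2$, summed over polarizations. Here $\mu=1.164$ GeV is the reduced mass, $k^2/2\mu$ is the energy release, and $w=k/2\mu$. We take $m=1.55$ GeV, $\alpha_s=0.25$, and $f_\psi,f_B,f_D=410,190,212$ MeV. Then $T_0=4.2\times10^{-11}\ \mathrm{GeV}^{-1/2}$, and
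$$
\mathcal B_S\equiv\mathcal B(\bar B^0\to J/\psi D^{*0})\simeq3.8\times10^{-8},\qquad
\mathcal B_P\equiv\mathcal B(\bar B^0\to J/\psi D^0)\simeq8.5\times10^{-9}. \tag{8}
$$
The same formula gives $2\times10^{-7}$ for $\eta_cD^0$.

We turn to the three-body modes. The pion energy $E$ never exceeds $E_0$, so heavy meson chiral perturbation theory [16] applies over the *whole* Dalitz plot. At leading order there is a contact term and a pole term.

Since $\mathcal H$ commutes with the right-handed charges, the contact term is the matrix element of $[I_+,\mathcal H]/f$, where $I_+$ raises isospin. For either $\pi^-$ mode only one ordering survives. It gives the $\bar B^0\to J/\psi D^0$ amplitude divided by $f$.

Charge conservation allows one pole in each mode: $D^{*0}\to D^+\pi^-$ after the weak decay, or $B^-\to\bar B^{*0}\pi^-$ before it. The vertex is $(g/f)\,\mathbf q\cdot\mathbf e$, with $g=0.57$ from the $D^{*+}$ width and $\mathbf q$ measured in the frame of the emitting meson. Keeping the leading term of each partial wave,
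$$
\begin{aligned}
T(\bar B^0\to J/\psi D^+\pi^-)&=\frac{T_0}f\left[a_P\,\mathbf w\cdot\boldsymbol\epsilon+\eta\,g\,a_S\frac{\mathbf q\cdot\boldsymbol\epsilon}{E-\Delta_D}\right],\\
T(B^-\to J/\psi D^0\pi^-)&=\frac{T_0}f\left[a_P\,\mathbf w\cdot\boldsymbol\epsilon+\eta'g\,a_*\frac{\mathbf q\cdot\boldsymbol\epsilon}{E+\Delta_B}\right].
\end{aligned}\tag{9}
$$
Here $\Delta_D=M_{D^{*0}}-M_{D^+}=137.2$ MeV and $\Delta_B=M_{B^*}-M_B=45$ MeV. The phases $\eta$ and $\eta'$ drop out on angular integration.

We integrate with the measure $q\,dE/4\pi^2$ from $m_\pi=139.6$ MeV to $E_0$, where $q=|\mathbf q|$ and $k^2=2\mu(E_0-E)$. Let $K=[(E_0-E)/(E_0-\Delta_D)]^{1/2}$. The ratios to the two-body widths are
$$
\begin{aligned}
r_0&=\frac1{4\pi^2f^2}\int q\,(1-E/E_0)^{3/2}\,dE=5.2\times10^{-3},\\
r_D&=\frac{g^2}{12\pi^2f^2}\int\frac{q^3K\,dE}{(E-\Delta_D)^2}=1.5\times10^{-2},\\
r_B&=\frac{g^2}{12\pi^2f^2}\int\frac{q^3K\,dE}{(E+\Delta_B)^2}=1.2\times10^{-3}.
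\end{aligned}
$$
This gives our main result,
$$
\begin{aligned}
\mathcal B(\bar B^0\to J/\psi D^+\pi^-)&=r_0\mathcal B_P+r_D\mathcal B_S\simeq6\times10^{-10},\\
\mathcal B(B^-\to J/\psi D^0\pi^-)&=\frac{\tau_{B^-}}{\tau_{B^0}}\left[r_0\mathcal B_P+\frac{a_*^2}{a_S^2}\,r_B\mathcal B_S\right]\simeq9\times10^{-11}.
\end{aligned}\tag{10}
$$
The mode $J/\psi D^0\pi^0$ is dominated by an on-shell $D^{*0}$, and has branching fraction $0.65\,\mathcal B_S\simeq2.5\times10^{-8}$.

The spectator topology of Ref. [2] enters at the next chiral order. We can evaluate it from the same operator, factorizing the pion as was done there. At zero recoil the Isgur–Wise function is unity, so the replacements are
$$
b_Lc_L^\dagger\to\tilde N^i=\sigma^i\,\boldsymbol\sigma\cdot\boldsymbol\epsilon,\qquad u_Ld_L^\dagger\to\tilde R=E-\mathbf q\cdot\boldsymbol\sigma .
$$
The factor $F_BF_D/8$ becomes $f/4$, and $C_1$ and $C_2$ exchange roles in the color factors. Equation (5) gives
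$$
-(3C_1+C_2)\langle\{\sigma^i,\tilde N^i\},\tilde R\rangle+2C_2\langle\tilde N^i,[\sigma^i,\tilde R]\rangle=-a_E\,\mathbf q\cdot\boldsymbol\epsilon,
$$
with $a_E=2(3C_1+C_2)+8C_2$. Taken alone, this contributes
$$
\frac{a_E^2}{a_S^2}\,\frac{f^2\,\mathcal B_S}{3\pi^2F_B^2F_D^2}\int q^3K\,dE\simeq1\times10^{-12}, \tag{11}
$$
more than eight orders of magnitude below the original estimate.

We add four comments. First, Eq. (4) is an inequality for the mechanism as defined, while Eqs. (8), (10) and (11) are leading-order results. They omit corrections in $\alpha_s$, $\Lambda_{\rm QCD}/m$, the charm velocities and the pion energy. They also omit second-order $J/\psi$–$D$ rescattering, which would matter if a narrow $cc\bar c\bar q$ state lay near the allowed mass range. We judge the amplitudes to be uncertain by a factor of about two. To raise either rate in Eq. (10) to $4\times10^{-4}$ would take a factor of at least 800 in amplitude.

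Second, the two-body modes provide a check. Our S-wave rates agree within a factor of two with Ref. [7], which finds $6.5\times10^{-8}$ for $J/\psi D^{*0}$ and $1.5\times10^{-7}$ for $\eta_cD^0$. Its $J/\psi D^0$ rate is about nine times ours, and we have not traced this difference.

Third, our conclusion does not depend on that P-wave amplitude, because the coefficient $r_0$ follows from chiral symmetry and phase space. If $\mathcal B_P$ is replaced by the LHCb limit in Eq. (1), *both rates in Eq. (10) stay below $6\times10^{-9}$*. This is 4000 times lower than the direct limit on $B^-\to J/\psi D^0\pi^-$.

Fourth, Ref. [2] also discussed slow charm in $\Upsilon(1S)$ decay. That process is far from the charm threshold, and we make no claim about it. Short-distance charm production there is treated in Ref. [17].

In conclusion, spectator decay of an IC Fock component gives $\bar B\to J/\psi D\pi$ at no more than about $10^{-4}P$. In the threshold expansion of QCD the full amplitude has no adjustable IC term, and the charged-pion modes are of order $10^{-10}$ to $10^{-9}$. Final states with a $J/\psi$ and open charm add up to about $5\times10^{-8}$ of $\bar B^0$ decays, or $10^{-4}$ of the slow $J/\psi$ excess. The best of them to search for is $\bar B^0\to J/\psi D^{*0}$, which would test Eq. (6) directly.
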